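\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pb}{\mathbf{p}}
\newcommand{\dpb}{\dot{\mathbf{p}}}
\newcommand{\unif}{\bar{\mathbf{p}}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{Strong Spatial Mixing up to the Uniqueness Threshold\\ for the Antiferromagnetic Potts Model on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniqueness threshold of the antiferromagnetic $q$-state Potts model on the $d$-ary tree is $\beta_*=\max\{0,1-q/(d+1)\}$. Galanis, Goldberg and Yang proved this for $q=3$, and Wu, Xu and Yang recently proved it for all $q$. Strong spatial mixing, which asks that correlations still decay after arbitrary vertices are pinned, is conjectured to have the same threshold.

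We prove this conjecture on trees of maximum degree $d+1$ for all $q\geq3$ and $d\geq2$ with $q\neq d+1$. When $q\geq d+2$, the decay is exponential for all $\beta\in[0,1)$. In particular, proper colourings of trees of maximum degree $\Delta$ have strong spatial mixing with $\Delta+1$ colours. This is optimal, and the previous bound was $\Delta+3$. When $q\leq d$, the decay is exponential for $\beta>\beta_*$ and has the optimal order $n^{-1/2}$ at $\beta=\beta_*$. In the exceptional case $q=d+1$ we cover only $\beta\geq1/(d+2)$.
\end{abstract}

\section{Introduction}

Fix an integer $q\geq3$ and a real number $\beta\in[0,1)$. The antiferromagnetic Potts model on a finite graph $G=(V,E)$ is the distribution on maps $\sigma\colon V\to[q]$ in which $\sigma$ has probability proportional to $\beta^{m(\sigma)}$, where $m(\sigma)$ counts the monochromatic edges. The elements of $[q]$ are called \emph{colours}. At $\beta=0$ the model is a uniformly random proper colouring.

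The model has \emph{uniqueness} on the $d$-ary tree if the effect on the root of the colours at depth $n$ vanishes as $n\to\infty$. Let
\[\beta_*=\max\Big\{0,\,1-\frac{q}{d+1}\Big\}.\]
Uniqueness fails for $\beta<\beta_*$ \cite{PLM}, and for $\beta=0$ when $q=d+1$ \cite{BW}. Jonasson \cite{Jon} proved uniqueness for $\beta=0$ and $q\geq d+2$. Galanis, Goldberg and Yang \cite{GGY} proved it for $q=3$ and all positive $\beta\geq\beta_*$. Their theorem was extended to $q=4$, $d\geq4$ in \cite{dBBR}, and to each fixed $q$ and large $d$ in \cite{BdBBR}. Wu, Xu and Yang \cite{WXY} then settled all $q$ and $d$.

\emph{Strong spatial mixing} requires the effect of distant vertices to vanish even when other vertices, possibly close to the root, are pinned to arbitrary colours. This is the form of correlation decay that counting and sampling algorithms typically use \cite{Weitz,CLMM}. The proofs of uniqueness show that the marginals are attracted to the uniform distribution. This is false in the presence of pinned vertices, so those proofs do not give strong spatial mixing.

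For colourings of trees of maximum degree $\Delta=d+1$, a longstanding conjecture says that $q\geq\Delta+1$ suffices (see \cite{CLMM}). Ge and \v{S}tefankovi\v{c} \cite{GS} proved the case $q=4$, $\Delta=3$. Efthymiou et al.\ \cite{EGHSV} proved strong spatial mixing for $q\geq1.59\Delta+O(1)$, and Chen, Liu, Mani and Moitra \cite{CLMM} for $q\geq\Delta+3$. The latter paper also states the conjecture that $\beta_*$ is the threshold for the Potts model. The closest result in that direction is due to Bencs, Berrekkal and Regts \cite{BBR}. They obtain strong spatial mixing on trees when
\[d+1\geq\frac{\e-1/2}{\e-1}\,q\qquad\text{and}\qquad\beta\geq1-\frac{q}{d+1}\Big(1-\frac{K}{d+1}\Big),\]
where $K$ is an absolute constant.

\subsection{Our result}

A \emph{pinning} is a map $\tau\colon\Lambda\to[q]$ on a set $\Lambda$ of vertices. When $\beta=0$ we require that it extends to a proper colouring. Vertices outside $\Lambda$ are \emph{free}.

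\begin{definition}\label{def:ssm}
Consider a finite tree of maximum degree at most $d+1$, a vertex $v$, and two pinnings $\tau,\tau'$ of a set $\Lambda\not\ni v$ that agree at all vertices of $\Lambda$ at distance less than $n$ from $v$. Let $\Gamma(q,\beta,d,n)$ be the supremum, over all such choices, of the total variation distance between the distributions of $\sigma(v)$ conditioned on $\tau$ and on $\tau'$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $q\geq3$ and $d\geq2$. The following hold for all $n\geq2$, where $C$ depends only on $q$, $d$ and $\beta$.
\begin{enumerate}
\item If $q\geq d+2$ and $\beta\in[0,1)$, then $\Gamma(q,\beta,d,n)\leq13(d+1)\big(1+\frac1{2d}\big)^{1-n/2}$.
\item If $q\leq d$ and $\beta\in(\beta_*,1)$, then $\Gamma(q,\beta,d,n)\leq C\big(\frac{1-\beta}{1-\beta_*}\big)^{n/2}$.
\item If $q\leq d$ and $\beta=\beta_*$, then $\Gamma(q,\beta,d,n)\leq C/\sqrt n$.
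\end{enumerate}
\end{theorem}

Thus, for $q\neq d+1$, we have $\Gamma(q,\beta,d,n)\to0$ if and only if $\beta\geq\beta_*$. The order in Item~3 is optimal, because it is already attained on the $d$-ary tree with only the leaves pinned (\cite{GWY} and \cite[Corollary~1.2]{WXY}). Pinning only the leaves also recovers the uniqueness theorems of \cite{Jon,GGY,WXY} for these $q$ and $d$. Our proof does not use those theorems.

We do not settle the case $q=d+1$. Applying Theorem~\ref{thm:main} with $d+1$ in place of $d$ gives $\Gamma\to0$ in this case for $\beta\geq1/(d+2)$, with exponential decay when the inequality is strict. For $0<\beta<1/(d+2)$, uniqueness is known \cite{GGY,WXY}, but we leave strong spatial mixing open.

\subsection{Application}

The proof of Item~1 also applies to list colourings. The following improves the condition $|L(v)|\geq\deg(v)+3$ of \cite{CLMM}. It is optimal, as a path with two colours shows.

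\begin{corollary}\label{cor:list}
Suppose that each vertex $v$ of a finite tree of maximum degree at most $d+1$ has a list $L(v)$ of at least $\deg(v)+1$ colours. For the uniform distribution on proper list colourings, the total variation distance in Definition~\ref{def:ssm} is at most $13(d+1)(1+\frac1{2d})^{1-n/2}$.
\end{corollary}

\section{Proof Approach}\label{sec:approach}

As in \cite{CLMM,BBR}, we bound the derivative of the tree recursion in a weighted $\ell^2$ norm that resembles the Fisher metric. As in \cite{dBBR,BdBBR,WXY}, we use logarithmic messages, so that the contributions of the children add up.

Two further ingredients remove the loss in the earlier $\ell^2$ arguments. First, a logarithmic message matters only up to an additive constant. We use the shifted message as the weight in the norm, and choose the shift separately at each vertex. Second, we bound the sum of two quantities: the squared norm of the perturbation and the total size of the shifted message. A child with a large effect on the normalisation at its parent is then allowed only a small perturbation. These choices reduce the induction to inequalities in two real variables that involve neither $q$ nor $d$, and that can be checked by hand.

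Throughout, $q\geq3$, $d\geq2$, $q\neq d+1$ and $\beta_*\leq\beta<1$. We assume $\beta>0$, and obtain $\beta=0$ as a limit. We write
\[\Delta=d+1,\qquad\theta=1-\beta_*,\qquad s(u)=-\ln(1-u),\qquad r(u)=s(u)-u.\]
If $q\geq d+2$, then $\theta=1$. If $q\leq d$, then $\theta=q/\Delta$, $\Delta\geq4$ and $\beta_*\geq1/\Delta$. We also use
\[f(u)=\frac{(1-u)^2s(u)}{u}=1-\frac32u+\sum_{j\geq3}\frac{2u^{j-1}}{j(j-1)(j-2)},\]
which is convex and decreasing on $(0,1)$.

\subsection{The one-step recursion}

Let $\triangle$ be the set of probability vectors on $[q]$ with positive entries, and let $\unif$ be the uniform vector. Consider a free vertex of a rooted tree that has $j_c$ children pinned to colour $c$, and $k$ free children. Let $\pb^{(i)}$ be the marginal of the $i$-th free child in its own subtree. The subtrees are independent given the colour of the vertex, so the marginal $\pb$ of the vertex in its own subtree is
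\begin{equation}\label{eq:rec}
p_c=\frac{Z_c}{\sum_{c'}Z_{c'}},\qquad Z_c=\beta^{j_c}\prod_{i=1}^k\big(1-(1-\beta)p^{(i)}_c\big).
\end{equation}
Unless stated otherwise, $k+\sum_cj_c\leq d$.

\begin{lemma}\label{lem:apriori}
Let $\pb$ be given by \eqref{eq:rec}. Then $\theta p_c\leq4/7$ for all $c$. If $\theta p_c>1/2$ for some $c$, then $q=d$ and $\theta p_{c'}\leq0.26$ for all $c'\neq c$.
\end{lemma}

\subsection{Admissible velocities}

\begin{definition}\label{def:adm}
Let $b\in(0,\theta]$, let $\pb\in\triangle$, and let $\dpb\in\mathbb R^q$ have sum zero. Put $s_c=s(bp_c)$ and $\dot s_c=b\dot p_c/(1-bp_c)$. For a \emph{shift} $z$ with $0\leq z<\min_cs_c$, define the \emph{energy} and the \emph{mass} by
\[E=\sum_c\frac{\dot s_c^2}{s_c-z},\qquad M=\frac1\theta\sum_c(s_c-z).\]
The pair $(\pb,\dpb)$ is \emph{$b$-admissible} if $E+M\leq2$ for some shift.
\end{definition}

Multiplying $\dpb$ by a number in $[0,1]$ preserves admissibility. The next lemma lets us work at the threshold.

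\begin{lemma}\label{lem:mono}
If $(\pb,\dpb)$ is $\theta$-admissible and $0<b\leq\theta$, then $(\pb,\sqrt{\theta/b}\,\dpb)$ is $b$-admissible.
\end{lemma}

The following proposition is the main step.

\begin{proposition}\label{prop:main}
Let $k\geq1$, and suppose that $(\pb^{(i)},\dpb^{(i)})$ is $(1-\beta)$-admissible for each $i\in[k]$. Let $\pb$ be given by \eqref{eq:rec}, and let $\dpb$ be its derivative in the direction $(\dpb^{(1)},\ldots,\dpb^{(k)})$. Then $(\pb,\gamma\dpb)$ is $\theta$-admissible, where
\[\gamma^2=\begin{cases}1+\frac1{2k}&\text{if }q\geq d+2,\\[2pt]1+C_0\|\pb-\unif\|_2^2&\text{if }q\leq d,\end{cases}\]
and $C_0>0$ depends only on $q$ and $d$.
\end{proposition}

Section~\ref{sec:conclude} deduces Theorem~\ref{thm:main} from these three statements. Section~\ref{sec:bounds} proves the two lemmas. Section~\ref{sec:analysis} proves the proposition, using scalar inequalities that are verified in Section~\ref{sec:scalar}.

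\section{Concluding strong spatial mixing}\label{sec:conclude}

Call a piecewise $C^1$ path in $\triangle$ \emph{admissible} if its position and velocity always form a $(1-\beta)$-admissible pair. Let $D(\pb,\pb')$ be the infimum of the durations of admissible paths from $\pb$ to $\pb'$. An admissible path remains admissible when it is slowed down.

\begin{lemma}\label{lem:dist}
We have $(1-\beta)\|\pb-\pb'\|_1\leq D(\pb,\pb')$. If all entries of $\theta\pb$ and $\theta\pb'$ are at most $4/7$, then $D(\pb,\pb')\leq13$.
\end{lemma}
\begin{proof}
Along an admissible path, Cauchy--Schwarz gives $(1-\beta)\|\dpb\|_1\leq\sum_c|\dot s_c|\leq\sqrt{\theta EM}\leq1$.

For the second claim, take the path $\pb\cos^2\phi+\pb'\sin^2\phi$ for $0\leq\phi\leq\pi/2$, with $b=\theta$ and $z=0$. Let $u_c$ be $\theta$ times its $c$-th entry. Then $\dot u_c^2/u_c\leq4(p_c+p'_c)$. Since $f(4/7)>1/4$, we get $E=\sum_c\dot u_c^2/(u_cf(u_c))\leq32$. Also $M\leq\frac74s(\frac47)<\frac32$. After slowing down by a factor of $8$, the path is admissible by Lemma~\ref{lem:mono} and has duration $4\pi<13$.
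\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider rooted trees with a free root and at most $d$ children per vertex, and pairs of pinnings that agree at depths less than $n$. Let $D_n$ be the supremum of $D(\pb,\pb')$ over the resulting pairs of root marginals. Lemmas~\ref{lem:apriori} and~\ref{lem:dist} give $D_n\leq13$ for all $n\geq1$.

Let $n\geq2$ and $D_{n-1}<T\leq14$. The pinned children of the root have the same colours in both pinnings. If there is no free child, then $\pb=\pb'$. Otherwise, join the two marginals of each free child by an admissible path of duration $T$. Applying \eqref{eq:rec} gives a path $\pb(\cdot)$ of duration $T$ from $\pb$ to $\pb'$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:mono}, this path is admissible even after its speed is multiplied by $\gamma\sqrt{\theta/(1-\beta)}$. Letting $T\downarrow D_{n-1}$, we get in the settings of Items~1 and~2, respectively,
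\[D_n\leq\Big(1+\frac1{2d}\Big)^{-1/2}D_{n-1}\qquad\text{and}\qquad D_n\leq\Big(\frac{1-\beta}{\theta}\Big)^{1/2}D_{n-1}.\]

For Item~3, let $\mathcal B$ be the closed Euclidean ball of radius $\alpha T$ about $\unif$ in $\triangle$. At $\unif$ we have $M<2$ with $z=0$. Hence, for a small enough $\alpha=\alpha(q,d)>0$, every segment in $\mathcal B$ can be traversed admissibly in time $T/4$. If $\pb(\cdot)$ visits $\mathcal B$ at two times that are at least $T/2$ apart, such a segment shortens its duration by at least $T/4$. Otherwise, the path spends time at least $T/2$ outside $\mathcal B$, where its speed can be multiplied by at least $\sqrt{1+C_0\alpha^2T^2}$. In both cases we save at least $C_1T^3$, for some $C_1=C_1(q,d)>0$. So $D_n\leq D_{n-1}-C_1D_{n-1}^3$. This gives $D_n^{-2}\geq D_{n-1}^{-2}+2C_1$, and hence $D_n=O(n^{-1/2})$.

Finally, root the tree of Definition~\ref{def:ssm} at $v$, which may have $d+1$ children. In \eqref{eq:rec} for $v$, we have $\sum_cZ_c\geq q-(d+1)\geq1$ if $q\geq d+2$, and $\sum_cZ_c\geq q\beta_*^{d+1}$ if $q\leq d$. If $v$ has $k$ free children, Lemma~\ref{lem:dist} gives
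\[\frac12\|\pb-\pb'\|_1\leq\frac{\sum_c|Z_c-Z'_c|}{\sum_cZ_c}\leq\frac{kD_{n-1}}{\sum_cZ_c}.\]
This proves the theorem for $\beta>0$. The bound in Item~1 does not depend on $\beta$, and the conditional marginals in a finite tree are continuous at $\beta=0$. So it also holds for $\beta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Choose $q\geq4$ such that all lists lie in $[q]$. Attach to each vertex $v$ one pinned leaf for each colour outside $L(v)$. The new tree has maximum degree at most $q-1$, so the proof of Item~1 applies to it. The constants in that proof depend only on the numbers of \emph{free} children, and these have not changed.
\end{proof}

\section{Basic bounds --- Proof of Lemmas~\ref{lem:apriori} and~\ref{lem:mono}}\label{sec:bounds}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Write $u_c=\theta p_c$ and assume that $u_1$ is the largest entry. Note that $Z_1\leq1$. If $q\geq d+2$, then $\sum_{c\neq1}Z_c\geq q-1-d\geq1$, so $u_1\leq1/2$.

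Let $q\leq d$ and $R\subseteq[q]$. The sum $\sum_{c\in R}Z_c$ is increasing in $\beta$ and affine in each $\pb^{(i)}$. It is therefore minimised when $\beta=\beta_*$ and all children are pinned. Since $\beta_*^j\geq\beta_*(1-\theta(j-1))$ for all integers $j\geq0$, we obtain
\begin{equation}\label{eq:ZR}
\sum_{c\in R}Z_c\geq\beta_*\big((1+\theta)|R|-\theta d\big).
\end{equation}
Let $m=\Delta-q=\beta_*\Delta$. For $R=[q]\setminus\{1\}$, the right-hand side is $m\theta^2-\beta_*$, and so $u_1\leq1/(1+m\theta)$. If $m\geq2$, then $m\theta=mq/(m+q)\geq1$ and $u_1\leq1/2$. If $m=1$, then $\theta\geq3/4$ and $u_1\leq4/7$.

Suppose that $u_1>1/2$, so that $m=1$ and $\beta_*=1/\Delta$. If $\Delta=4$, then $u_2\leq\theta-u_1<1/4$. If $\Delta\geq5$, then \eqref{eq:ZR} gives $\sum_{c\geq3}u_c\geq\frac12\sum_{c\geq3}Z_c\geq\frac12(1-5\beta_*+2\beta_*^2)$. Hence $u_2\leq\frac32\beta_*-\beta_*^2\leq0.26$. The same holds for every colour other than $1$.
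\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Let $z$ be a shift that witnesses $\theta$-admissibility. Put $\rho=b/\theta$, $s_c=s(\theta p_c)$ and $s'_c=s(bp_c)$. Define $z'\geq0$ by $\e^{-z'}=1-\rho+\rho\e^{-z}$, and let $\rho'=\rho\e^{z'-z}\leq\rho$. From $1-bp_c=1-\rho+\rho(1-\theta p_c)$ we get
\[s'_c-z'=F(s_c-z),\qquad\text{where }F(y)=-\ln(1-\rho'+\rho'\e^{-y}).\]
The function $F$ is increasing and concave, with $F(0)=0$ and $F'(0)=\rho'$. So, for $y>0$, we have $F(y)\leq y$ and $F'(y)^2/F(y)\leq F'(y)/y\leq\rho/y$. Since $\dot s'_c=F'(s_c-z)\dot s_c$, passing from $(\theta,z)$ to $(b,z')$ multiplies the energy by at most $\rho$ and does not increase the mass.
\end{proof}

\section{Analysing the recursion --- Proof of Proposition~\ref{prop:main}}\label{sec:analysis}

\subsection{Two basic inequalities}

Let $z_i$ and $E_i$ be the shift and the energy that witness admissibility for the $i$-th child. Define
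\[W=\sum_iE_i,\qquad S_c=\sum_i\big(s^{(i)}_c-z_i\big)>0,\qquad\dot S_c=\sum_i\dot s^{(i)}_c.\]
By Cauchy--Schwarz, $\sum_c\dot S_c^2/S_c\leq W$. Let $u_c=\theta p_c$. By \eqref{eq:rec}, there is a number $U>0$ with
\[u_c=U\beta^{j_c}\e^{-S_c}\qquad\text{for all }c.\]
From now on, $E$ and $M$ refer to the pair $(\pb,\dpb)$ with $b=\theta$.

The quantity $\dot u_c/u_c+\dot S_c$ does not depend on $c$, and $\sum_c\dot u_c=0$. Therefore, for every $a>0$,
\[2a\sum_c\frac{\dot u_c^2}{u_c}=-2a\sum_c\dot u_c\dot S_c\leq\sum_cS_c\dot u_c^2+a^2W.\]
Since $S_c\leq\ln(U/u_c)$, we obtain the first basic inequality,
\begin{equation}\label{eq:energy}
\sum_c\frac{\dot u_c^2}{u_c}\cdot\frac{2a-u_c\ln(U/u_c)}{a^2}\leq W.
\end{equation}

Summing the admissibility conditions of the children gives $W+\frac1\theta\sum_cS_c\leq2k\leq2(d-\sum_cj_c)$. Define the \emph{cost} of colour $c$ to be $\kappa_c=S_c+2\theta j_c$. Rearranging gives the second basic inequality,
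\begin{equation}\label{eq:budget}
\theta W\leq\sum_c(2-2u_c-\kappa_c)-2(q-\theta\Delta).
\end{equation}
Here $q-\theta\Delta$ is zero if $q\leq d$, and is at least $1$ if $q\geq d+2$.

Call the colour $c$ \emph{regular} if $\kappa_c\geq\ln(U/u_c)$, and \emph{blocked} otherwise.

\begin{lemma}\label{lem:blocked}
We have $U\leq\e/2$. If $c$ is blocked, then $\beta_*<1/4$, $u_c<U/4$, and there is a number $y_c\geq0$ such that
\[2-\kappa_c\leq\frac{2u_c}{U}-\frac{y_c}2\qquad\text{and}\qquad\beta_*(1-y_c)\leq\frac{u_c}{U}.\]
\end{lemma}
\begin{proof}
If $c$ is blocked, then $j_c\geq1$ and $\beta_*\leq\beta<\e^{-2(1-\beta_*)}$. Since $y\geq\e^{-2(1-y)}$ on $[1/4,1]$, this forces $\beta_*<1/4$, and then $\beta<\e^{-3/2}<1/4$. Hence $u_c<U/4$.

If $j_c=1$, take $y_c=S_c$. Then $u_c/U\geq\beta_*(1-y_c)$ and $2-\kappa_c=2\beta_*(1-y_c)-(1-2\beta_*)y_c$, which give both inequalities. If $j_c\geq2$, then $2-\kappa_c\leq-1$ and we take $y_c=2$.

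It follows that $2-\kappa_c\leq\e u_c/U$ for blocked colours. The same holds for regular colours, because $2+\ln y\leq\e y$. So \eqref{eq:budget} gives $0\leq W\leq\e/U-2$.
\end{proof}

\subsection{The case where every $u_c$ is at most $1/2$}\label{sec:light}

For $x,u\in(0,1/2]$, we use the notation
\[\varepsilon=\frac{x}{1-x}\in(0,1],\qquad t=\frac ux,\qquad\mu=\frac{1-u}{1-x}=1+\varepsilon(1-t),\]
and we define
\begin{align*}
N(u)&=\mu^2\big(2-t+(1+\varepsilon)t\ln t\big),\\
G(u)&=s(u)-u/N(u),\\
\zeta(u)&=\varepsilon(1+x-2u+\ln t)+s(u)-2u.
\end{align*}
We will see that the energy is under control when the shift is at most $\min_cG(u_c)$, and that the mass is then small enough when the shift is at least the average of the $\zeta(u_c)$. The next two lemmas, proved in Section~\ref{sec:scalar}, are used to compare these quantities.

\begin{lemma}\label{lem:zeta}
For all $x,u\in(0,1/2]$, the following hold.
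\begin{itemize}
\item[(a)] $\zeta(u)\leq r(x)$. If $\varepsilon\leq2/5$, then $\zeta(u)\leq r(x)-(u-x)^2/4$.
\item[(b)] $\zeta(u)\leq\varepsilon u/2$.
\item[(c)] If $t\leq1/2$, then $\frac14\big(\zeta(u)+\frac\varepsilon2(1-u)\big)\leq(0.163+0.2x)\varepsilon t$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:G}
For all $x,u\in(0,1/2]$, we have $N(u)>0$, and the following hold.
\begin{itemize}
\item[(i)] If $\varepsilon\leq2/5$ and $t\geq2/5$, then $G(u)\geq r(x)$.
\item[(ii)] If $\varepsilon\geq2/5$ and $t\geq1$, then $G(u)>\frac14\big(r(x)+\frac\varepsilon2(1-u)\big)$.
\item[(iii)] If $\varepsilon\geq2/5$ and $t\in[1/2,1]$, or if $\varepsilon,t\in[2/5,1/2]$, then $G(u)>\varepsilon/8$.
\item[(iv)] If $\varepsilon\geq1/2$ and $t\in[2/5,1/2]$, then $G(u)>0.263\,\varepsilon t$.
\item[(v)] If $t\leq2/5$, then $G(u)>(0.184+0.24x)\varepsilon t$.
\end{itemize}
These cases are exhaustive, so in particular $G(u)>0$.
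\end{lemma}

Assume that $u_c\leq1/2$ for all $c$. Let $U_0=\sqrt\e/2$, and define $x\in(0,1/2]$ by $x\e^{1-x}=\min\{U,U_0\}$. Let $\omega=\varepsilon$ if $U\leq U_0$, and let $\omega=2\ln(2U)$ otherwise. In both cases $\omega\geq\varepsilon$.

\medskip\noindent{\bf Step 1: the energy.} We claim that
\begin{equation}\label{eq:Ebound}
E\leq\omega W\qquad\text{for every shift }z\text{ with }0\leq z\leq\min_cG(u_c).
\end{equation}
For such a shift, $s(u_c)-z\geq u_c/N(u_c)>0$. So it suffices to show that
\[\sum_c\frac{\dot u_c^2\,N(u_c)}{u_c(1-u_c)^2}\leq\omega W.\]
If $U\leq U_0$, this is \eqref{eq:energy} with $a=x(1-x)$. If $U>U_0$, then $\ln(U/u)\leq\omega\ln(U_0/u)$ for $u\leq1/2$, and it follows from \eqref{eq:energy} with $a=\omega/4$.

\medskip\noindent{\bf Step 2: the costs.} Let $\zeta_c=\omega(2-2u_c-\kappa_c)+s(u_c)-2u_c$. By \eqref{eq:budget},
\begin{equation}\label{eq:total}
\theta(\omega W+M-2)\leq\sum_c\zeta_c-qz-2\omega(q-\theta\Delta).
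\end{equation}
We claim that
\begin{equation}\label{eq:zetac}
\zeta_c\leq\zeta(u_c)\ \text{ if $c$ is regular},\qquad\zeta_c\leq-\varepsilon y_c/2\ \text{ if $c$ is blocked}.
\end{equation}
Let $c$ be regular. For $U\leq U_0$ the claim is immediate. For $U>U_0$, let $Y=2-2u_c+\ln(2u_c)\leq1$. Since $\omega\geq1$, we have $\omega(2-2u_c-\kappa_c)\leq\omega(Y-\omega/2)\leq Y-1/2$, as required.

Now let $c$ be blocked. We have $\omega(1/U-1)\leq1/\e$. Indeed, for $U\leq U_0$ the left-hand side is $(\e^{x-1}-x)/(1-x)$, and the bound follows from the convexity of $\e^{x-1}$ on $[0,1]$. For $U>U_0$ it is at most $(2\ln2)(1/U_0-1)<0.3$. Lemma~\ref{lem:blocked} therefore gives
\[\zeta_c\leq s(u_c)-(2-2/\e)u_c-\omega y_c/2.\]
Since $u_c<\e/8<0.34$, we have $s(u_c)\leq1.23u_c<(2-2/\e)u_c$. This proves \eqref{eq:zetac}.

By \eqref{eq:zetac} and Lemma~\ref{lem:zeta}, every colour satisfies $\zeta_c\leq r(x)$ and $\zeta_c\leq\varepsilon u_c/2$.

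\medskip\noindent{\bf Step 3: the case $q\geq d+2$.} Take $z=0$. Then \eqref{eq:total} gives $\omega W+M-2\leq\varepsilon/2-2\omega\leq-\omega$. Since $W\leq2k$, we obtain from \eqref{eq:Ebound} that
\[\Big(1+\frac1{2k}\Big)E+M\leq\omega(W+1)+M\leq2.\]
By Lemma~\ref{lem:apriori}, this proves Proposition~\ref{prop:main} for $q\geq d+2$.

\medskip\noindent{\bf Step 4: the case $q\leq d$.} Let $\bar\zeta=\frac1q\sum_c\zeta_c$. Let $c$ be a colour that minimises $G(u_c)$, write $u=u_c$, and take $z=G(u)$. By \eqref{eq:Ebound} and \eqref{eq:total},
\[E+M\leq2-\Delta\big(G(u)-\bar\zeta\big).\]
It therefore suffices to show that
\begin{equation}\label{eq:goal}
G(u)-\bar\zeta\geq C_2\|\pb-\unif\|_2^2\qquad\text{for some }C_2=C_2(q,d)>0,
\end{equation}
since then $E\leq2$ and any $C_0\leq\Delta C_2/2$ will do. Note that $u\geq\beta_*^d/\Delta$, and that $x\geq1/(\e\Delta)$ because $U\geq1/\Delta$. So $(x,u)$ ranges over a compact set determined by $q$ and $d$.

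Suppose first that we are in case (i) of Lemma~\ref{lem:G}. Then $G(u)-\bar\zeta\geq\frac1q\sum_{c'}(r(x)-\zeta_{c'})$. The summand is at least $(u_{c'}-x)^2/4$ for a regular colour, and at least $r(x)\geq x^2/2$ for a blocked one. Since $\sum_{c'}(u_{c'}-x)^2\geq\theta^2\|\pb-\unif\|_2^2$, we get \eqref{eq:goal}.

In cases (ii)--(v) we show that $\bar\zeta$ is at most the lower bound for $G(u)$ given by Lemma~\ref{lem:G}. Those lower bounds are strict and hold on closed regions, so \eqref{eq:goal} then follows by compactness. Using $\zeta_{c'}\leq\varepsilon u_{c'}/2$ for all $c'$, and $q=\theta\Delta$, we have
\begin{equation}\label{eq:avg}
\bar\zeta\leq\frac1\Delta\Big(\frac\varepsilon2-\frac{\varepsilon u/2-\zeta_c}{\theta}\Big)\leq\frac1\Delta\Big(\zeta_c+\frac\varepsilon2(1-u)\Big)\leq\frac{\varepsilon}{2\Delta}.
\end{equation}
Since $\Delta\geq4$ and $\zeta_c\leq r(x)$, this settles (ii) and (iii). If $c$ is regular, then \eqref{eq:avg} and Lemma~\ref{lem:zeta}(c) give $\bar\zeta\leq(0.163+0.2x)\varepsilon t$, which settles (iv) and (v).

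Finally, let $c$ be blocked. Then $1/\Delta\leq\beta_*<1/4$, so $\Delta\geq5$ and $\bar\zeta\leq\varepsilon/10$. This settles (iv). For (v), we combine \eqref{eq:avg}, \eqref{eq:zetac} and Lemma~\ref{lem:blocked} to get
\[\bar\zeta\leq\frac{\varepsilon(1-y_c)}{2\Delta}\leq\frac{\varepsilon u}{2\Delta\beta_*U}\leq\frac{\e^{x-1}}{2}\,\varepsilon t\leq(0.184+0.24x)\varepsilon t.\]
The last inequality holds at $x=0$ and $x=1/2$, and hence in between by convexity.

\subsection{The case where some $u_c$ exceeds $1/2$}

Suppose that $u:=u_1=1/2+\delta$ with $\delta>0$. By Lemma~\ref{lem:apriori}, we have $q=d$, $\beta_*=1/\Delta$, $\theta\geq3/4$, $\delta\leq1/14$, and $u_c\leq0.26$ for $c\neq1$. By Lemma~\ref{lem:blocked}, colour $1$ is regular and $S:=\ln(U/u)$ lies in $[0,1]$. We take $z=0$ and show that $E+M\leq1.99$. After decreasing $C_0$ if necessary, this completes the proof of Proposition~\ref{prop:main}.

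We first bound $WU$. Let $\nu=\min\{\ln4-1,2\beta_*\}$. Every colour satisfies
\[4u_c/U+\kappa_c-2\geq\nu.\]
For $j_c=0$ this follows from $4\e^{-y}+y\geq1+\ln4$. For $j_c=1$ it follows from $4\beta_*\e^{-y}+y\geq4\beta_*$ for $y\geq0$. For $j_c\geq2$ we have $\kappa_c\geq3$. Using this in \eqref{eq:budget} for all $c\neq1$, we get
\[W\leq\frac4U-2-\frac{2+(q-1)\nu}{\theta}+\frac{4-4\e^{-S}-S}{\theta}.\]
The quantity $(2+(q-1)\nu)/\theta$ exceeds $3.69$ for $\Delta\in\{4,5\}$, and equals $4$ for $\Delta\geq6$. The last numerator is non-negative, so there we may replace $\theta$ by $3/4$. Multiplying by $U=u\e^S\geq u(1+S+S^2/2)$ gives
\begin{equation}\label{eq:WU}
WU\leq4-\tfrac{16}3u-u\e^S\big(0.35+\tfrac43S\big)\leq1.16-5.68\delta-0.84S-0.75S^2.
\end{equation}

Next, $r(u_c)\leq0.159u_c$ for $c\neq1$. Hence $M\leq1.159+\frac43(r(u)-0.159u)$. The right-hand side is convex in $u$, and its values at $u=1/2$ and $u=4/7$ show that
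\[2-M\geq L:=0.689-1.34\delta.\]

Now apply \eqref{eq:energy} with $a=U/\e$. The coefficient of $\dot u_c^2/u_c$ is at least $\e/U$ for every $c$, and for $c=1$ it equals $\e Y/U$, where $Y=2-S\e^{1-S}$. Since $E=\sum_c\dot u_c^2/(u_cf(u_c))$ and $f(0.26)>0.634$,
\[E\leq\max\Big\{\frac{WU}{0.634\,\e},\ \frac{WU}{\e f(u)Y}\Big\}.\]
By \eqref{eq:WU}, the first term is at most $0.674-3.29\delta\leq L-0.01$.

For the second term, convexity gives $f(u)\geq0.346-1.08\delta$ and $\e^{1-S}\leq\e-(\e-1)S$. So
\[\e f(u)YL-WU\geq(0.648-3.29\delta)(2-2.72S+1.71S^2)-(1.16-5.68\delta-0.84S-0.75S^2).\]
The right-hand side is affine in $\delta$. At $\delta=0$ it is at least $0.136-0.923S+1.858S^2$, and at $\delta=1/14$ it is at least $0.071-0.284S+1.456S^2$. Both quadratics are at least $0.02$ everywhere. Since $\e f(u)Y<2$, the second term is also at most $L-0.01$. \qed

\section{Verifying the scalar inequalities}\label{sec:scalar}

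We use the notation from the start of Section~\ref{sec:light}.

\subsection{Proof of Lemma~\ref{lem:zeta}}

(a) We have $\zeta(x)=r(x)$ and
\[\zeta'(u)=\frac{(1-2u)(x-u)}{(1-x)u(1-u)}.\]
The denominator is at most $1/4$, and $u-x\leq(1-2x)/2$. Therefore
\[r(x)-\zeta(u)\geq4\int_x^u(1-2v)(v-x)\,dv\geq\tfrac23(1-2x)(u-x)^2.\]
If $\varepsilon\leq2/5$, then $x\leq2/7$ and $\frac23(1-2x)>\frac14$.

\medskip
(b) Since $\zeta$ decreases on $[x,1/2]$, we may assume that $u\leq x$. Let
\[F(u)=(1-x)\Big(\frac{\varepsilon u}2-\zeta(u)\Big)=\Big(2+\frac x2\Big)u-x-x^2-x\ln\frac ux+(1-x)\ln(1-u).\]
With $u_0=x/(1+x)$ and $\ell=\ln(1+x)$, we have
\[F(u_0)=(1-2x)(\sinh\ell-\ell),\qquad F'(u_0)=-\frac x2(1-2x),\qquad F''\geq\frac{1-2x}{x(1-x)}\ \text{ on }(0,x].\]
By Taylor's theorem, $F(u)\geq(1-2x)\big(\ell^3/6-x^3(1-x)/8\big)$. This is non-negative, because $\ell^3\geq x^3(1-x/2)^3\geq\frac34x^3(1-x)$.

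\medskip
(c) Here $u\leq x/2\leq1/4$, so $r(u)/u\leq0.61u\leq0.305x$. Using $\frac32+x+\ln t\leq t\e^{x+1/2}$, we get
\begin{align*}
\frac1\varepsilon\Big(\zeta(u)+\frac\varepsilon2(1-u)\Big)&=\frac32+x+\ln t-\frac52xt-(1-x)t\Big(1-\frac{r(u)}u\Big)\\
&\leq t\big(\e^{x+1/2}-1-1.5x+0.305x(1-x)\big).
\end{align*}
The last bracket is convex in $x$. It is less than $0.649$ at $x=0$ and less than $1.045$ at $x=1/2$. So it is at most $4(0.163+0.2x)$. \qed

\subsection{Proof of Lemma~\ref{lem:G}}

\noindent{\bf Preliminaries.} Let
\[\chi(y)=\frac{y\ln y-y+1}{(y-1)^2}=\int_0^1\frac{1-v}{1+v(y-1)}\,dv.\]
This function is decreasing, and $\chi(y)\geq3/(2y+4)$ by Jensen's inequality. We use the values
\[\chi(0.5)<0.614,\qquad\chi(0.7)<0.56,\qquad\chi(1)=0.5,\qquad\chi(1.2)<0.47.\]
Put $\eta=1-t$, so that $\mu=1+\varepsilon\eta$, and let $h=(1+\varepsilon)\mu\chi(t)-\varepsilon^2$. Direct calculation gives $N(u)=\mu(1+\eta^2h)$ and $s(u)-u/\mu=r(x)-(\mu\ln\mu-\mu+1)/\mu$. Therefore
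\begin{equation}\label{eq:AB}
\frac{r(x)-G(u)}{x}=\frac{\eta^2}{\mu}(A-B),\qquad\text{where }A=\varepsilon(1+\varepsilon)\chi(\mu),\quad B=\frac{th}{1+\eta^2h}.
\end{equation}
The lower bound on $\chi$ gives
\begin{equation}\label{eq:rx}
\frac{r(x)}x=\varepsilon\chi(1+\varepsilon)\geq\frac{3\varepsilon}{6+2\varepsilon},
\end{equation}
and also
\[h\geq h_1:=\frac{3(1+\varepsilon)(1+\varepsilon\eta)}{6-2\eta}-\varepsilon^2=\frac{3(1-\varepsilon)(1+2\varepsilon)+(3\varepsilon+5\varepsilon^2)\eta}{6-2\eta}.\]
The constraint $u\leq1/2$ says that $\eta\geq-\xi$, where $\xi=(1-\varepsilon)/(2\varepsilon)$. The function $h_1$ is increasing in $\eta$, and
\begin{equation}\label{eq:edge}
h_1=\frac{\xi(5+3\xi)}{(3+\xi)(1+2\xi)^2}\qquad\text{at }\eta=-\xi.
\end{equation}
Hence $h\geq h_1\geq0$. It follows that $N(u)>0$ and that $B\geq B_1:=th_1/(1+\eta^2h_1)\geq0$. We need two facts about $B_1$.
\begin{itemize}
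\item{\bf Fact 1:} For fixed $\varepsilon$, the minimum of $B_1$ over an interval of $\eta$ is attained at an endpoint. Indeed, for $B_0>0$, the inequality $B_1\geq B_0$ is equivalent to $1/h_1+\eta^2\leq(1-\eta)/B_0$, and $1/h_1$ is convex in $\eta$.
\item{\bf Fact 2:} For fixed $\eta$, $B_1$ is concave in $\varepsilon$. Indeed, $h_1$ is concave in $\varepsilon$, and $B_1$ is an increasing concave function of $h_1$.
\end{itemize}
Consequently, a lower bound on $B_1$ that is an affine function of $\varepsilon$ holds on a rectangle if it holds at the corners. We use the following values of $B_1$, rounded down.
\[\begin{array}{c|ccccc}
&\eta=-3/4&\eta=0&\eta=1/3&\eta=1/2&\eta=3/5\\\hline
\varepsilon=2/5&0.359&0.54&0.451&0.349&0.277\\
\varepsilon=1/2&&&&0.358&0.287\\
\varepsilon=1&&0&0.315&0.333&
\end{array}\]
In cases (ii) and (iii) we write $\delta=\varepsilon-2/5$.

\medskip\noindent{\bf Case (i).} By \eqref{eq:AB}, it suffices to show that $B_1\geq A$. Fix $\eta$. The integral formula for $\chi$ shows that $A/\varepsilon$ increases with $\varepsilon$, and Fact~2 shows that $B_1/\varepsilon$ decreases. So we may increase $\varepsilon$ until either $\varepsilon=2/5$ or $\eta=-\xi$.

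Suppose that $\varepsilon=2/5$. For $\eta\in[-3/4,1/2]$, Fact~1 gives $B_1\geq0.349>0.56\chi(0.7)\geq A$. For $\eta\in[1/2,3/5]$, it gives $B_1\geq0.277>0.56\chi(1.2)\geq A$.

Suppose that $\eta=-\xi$ and $\varepsilon\leq2/5$, so that $\xi\geq3/4$. By \eqref{eq:edge},
\[B_1=\frac{\varepsilon(1+\varepsilon)}{2R},\qquad\text{where }R=\frac{3+\xi}{\xi(5+3\xi)}+\frac{\xi^2}{(1+2\xi)^2}.\]
The first term of $R$ decreases with $\xi$ and the second increases. So $R\leq0.69+0.112$ for $\xi\in[3/4,1]$, and $R\leq0.75$ for $\xi\geq1$. Thus $B_1>0.62\,\varepsilon(1+\varepsilon)$. This exceeds $A$, since $\mu\geq1/2$.

\medskip\noindent{\bf Case (ii).} Here $\mu\in[(1+\varepsilon)/2,1]$, so $\mu\geq0.7$ and $A\leq0.56\,\varepsilon(1+\varepsilon)$. Let $B_0=0.28$ if $\varepsilon\leq3/5$, and let $B_0=0$ otherwise.

We claim that $B_1\geq B_0$. By Fact~1, it suffices to check $\eta=0$ and $\eta=-\xi$ for $\varepsilon\in[2/5,3/5]$, that is, for $\xi\in[1/3,3/4]$. At $\eta=0$ we have $B_1=(1-\varepsilon)(1+2\varepsilon)/2\geq0.44$. At $\eta=-\xi$, \eqref{eq:edge} gives
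\[\frac1{h_1}+\xi^2\leq\frac59\Big(\frac1\xi+4+4\xi\Big)+\xi^2\leq\frac{1+\xi}{0.28}.\]
The second inequality holds at $\xi=1/3$ and $\xi=3/4$, and hence in between by convexity. This proves the claim.

Since $\varepsilon(1-u)=x\mu$, by \eqref{eq:AB} and \eqref{eq:rx} it now suffices to show that
\[\frac{(1-\mu)^2}{\varepsilon^2\mu}\big(0.56\,\varepsilon(1+\varepsilon)-B_0\big)<\frac{9\varepsilon}{8(3+\varepsilon)}-\frac\mu8.\]
The left-hand side is convex in $\mu$, and the inequality holds at $\mu=1$ because $\varepsilon>3/8$. At $\mu=(1+\varepsilon)/2$ it reads
\begin{equation}\label{eq:last}
\frac{(1-\varepsilon)^2}{\varepsilon^2}\Big(0.28\,\varepsilon-\frac{B_0}{2(1+\varepsilon)}\Big)<\frac{9\varepsilon}{8(3+\varepsilon)}-\frac{1+\varepsilon}{16}.
\end{equation}
The right-hand side is concave in $\varepsilon$. At $\varepsilon=2/5$, $3/5$ and $1$ it exceeds $0.044$, $0.084$ and $0.15$, respectively. For $\varepsilon>3/5$, the left-hand side is less than $0.075$, so \eqref{eq:last} holds. For $\varepsilon\leq3/5$, the bound $1/(1+\varepsilon)\geq\sqrt2-(1+\varepsilon)/2$ shows that the bracket is at most $0.013+0.35\delta$. So \eqref{eq:last} follows from
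\[(0.4+\delta)^2(0.044+0.2\delta)-(0.6-\delta)^2(0.013+0.35\delta)\geq0.00236-0.0432\delta+0.58\delta^2>0,\]
which is valid for $\delta\in[0,1/5]$.

\medskip\noindent{\bf Case (iii).} We have
\[\frac{r(x)-\varepsilon/8}{x}\geq\frac{3\varepsilon}{6+2\varepsilon}-\frac{1+\varepsilon}8>\frac\delta5.\]
The second inequality holds at $\varepsilon=2/5$ and $\varepsilon=1$, and hence in between by concavity. By \eqref{eq:AB}, it suffices to show that $A-B\leq\frac\delta5\cdot\mu/\eta^2$. This can be read off from each row of the following table.
\[\begin{array}{cc|ccc}
\eta&\delta&A\leq&B_1\geq&\mu/\eta^2\geq\\\hline
{[0,1/3]}&[0,0.6]&0.28+1.2\delta&0.28-0.6\delta&9\\
{[1/3,1/2]}&[0,0.6]&0.28+0.9\delta+0.5\delta^2&0.28&4.8+2\delta\\
{[1/2,3/5]}&[0,0.1]&0.264+0.89\delta&0.277+0.1\delta&10/3
\end{array}\]
The bounds on $A$ use $\chi(\mu)\leq0.5$ in the first two rows and $\chi(\mu)\leq0.47$ in the third. The bounds on $B_1$ hold because they hold at the corners.

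\medskip\noindent{\bf Cases (iv) and (v).} The claim is that $G(u)>\lambda u$, where $\lambda=0.263(1+\varepsilon)$ in (iv) and $\lambda=0.184+0.424\varepsilon$ in (v). Since $s(u)\geq u+u^2/2$, it suffices to show that
\[(1+u/2-\lambda)N(u)>1.\]
For fixed $\varepsilon$ and $t\leq1$, the quantity $N(u)=\mu(1+\eta^2h)$ increases with $\eta$. For fixed $\eta\in\{0.5,0.6,0.7\}$, the quantity $\eta^2h$ is concave in $\varepsilon$, so it lies above its chords. At $t=0.5$, $0.4$ and $0.3$, the value of $\eta^2\chi(t)$ exceeds $0.1534$, $0.2334$ and $0.3388$, respectively. Finally, $x\geq\varepsilon/2$ always, and $x\geq(1+2\varepsilon)/6$ when $\varepsilon\geq1/2$. These observations give the following bounds.
\[\begin{array}{cc|cc}
t&\varepsilon&1+u/2-\lambda\geq&N(u)\geq\\\hline
{[0.4,0.5]}&[1/2,1]&0.77-0.197\varepsilon&1.21(1+0.5\varepsilon)\\
{[0.3,0.4]}&[0,1]&0.816-0.349\varepsilon&(1+0.6\varepsilon)(1.233+0.153\varepsilon)\\
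(0,0.3]&[0,1]&0.816-0.424\varepsilon&(1+0.7\varepsilon)(1.338+0.323\varepsilon)
\end{array}\]
In each row, the product of the two bounds is log-concave in $\varepsilon$ and exceeds $1$ at both ends of the range. It therefore exceeds $1$ throughout. \qed

\begin{thebibliography}{99}

\bibitem{BBR} F.~Bencs, K.~Berrekkal and G.~Regts. Near optimal bounds for weak and strong spatial mixing for the anti-ferromagnetic Potts model on trees. \emph{Electron. J. Probab.} 30, article 65, 2025.

\bibitem{BdBBR} F.~Bencs, D.~de Boer, P.~Buys and G.~Regts. Uniqueness of the Gibbs measure for the anti-ferromagnetic Potts model on the infinite $\Delta$-regular tree for large $\Delta$. \emph{J. Stat. Phys.} 190, article 140, 2023.

\bibitem{dBBR} D.~de Boer, P.~Buys and G.~Regts. Uniqueness of the Gibbs measure for the 4-state anti-ferromagnetic Potts model on the regular tree. arXiv:2011.05638.

\bibitem{BW} G.~R.~Brightwell and P.~Winkler. Random colorings of a Cayley tree. In \emph{Contemporary Combinatorics}, Bolyai Soc. Math. Stud. 10, 2002.

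\bibitem{CLMM} Z.~Chen, K.~Liu, N.~Mani and A.~Moitra. Strong spatial mixing for colorings on trees and its algorithmic applications. arXiv:2304.01954.

\bibitem{EGHSV} C.~Efthymiou, A.~Galanis, T.~P.~Hayes, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Improved strong spatial mixing for colorings on trees. arXiv:1909.07059.

\bibitem{GGY} A.~Galanis, L.~A.~Goldberg and K.~Yang. Uniqueness for the 3-state antiferromagnetic Potts model on the tree. \emph{Electron. J. Probab.} 23:1--43, 2018.

\bibitem{GS} Q.~Ge and D.~\v{S}tefankovi\v{c}. Strong spatial mixing of $q$-colorings on Bethe lattices. arXiv:1102.2886.

\bibitem{GWY} C.~Gu, W.~Wu and K.~Yang. Power law decay at criticality for the $q$-state antiferromagnetic Potts model on regular trees. arXiv:2112.00573.

\bibitem{Jon} J.~Jonasson. Uniqueness of uniform random colorings of regular trees. \emph{Statist. Probab. Lett.} 57:243--248, 2002.

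\bibitem{PLM} F.~Peruggi, F.~di Liberto and G.~Monroy. The Potts model on Bethe lattices. I. General results. \emph{J. Phys. A} 16, 1983.

\bibitem{Weitz} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{Proc. 38th ACM Symposium on Theory of Computing}, 2006.

\bibitem{WXY} W.~Wu, Y.~Xu and K.~Yang. The sharp uniqueness threshold for the antiferromagnetic Potts model on regular trees. arXiv:2611.32635, 2026.

\end{thebibliography}

\end{document}
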